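\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Nakayama's finiteness problem]{Nakayama's finiteness problem for adjoint divisors and for smooth families}
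\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C20, 14E30, 14D06}

\begin{abstract}
Nakayama asked whether the asymptotic multiplicities of a relatively pseudo-effective divisor are finite, and Lesieutre found a degeneration of elliptic curves for which they are not. We answer the question for adjoint divisors and for smooth families. For every generalized pair that is lc over the generic point of the base, the relative asymptotic multiplicities of $K_X+B+\Mm_X$ are finite, and are bounded by a fixed multiple of the log discrepancy on a resolution. The nef part is arbitrary; in particular it need not be NQC. On the other hand, we construct a smooth family of rational surfaces over $\Aa^2$ and a line bundle on it which is nef on every fiber but one and has infinite asymptotic multiplicity along that fiber. It follows that finiteness fails for anticanonical divisors, and for boundaries with a single coefficient slightly larger than one.
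\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are quasi-projective over $\Cc$.

Let $\pi\colon X\to U$ be a projective morphism and $D$ a pseudo-effective$/U$ $\Rr$-divisor on $X$. For a prime divisor $P$ over $X$, the \emph{asymptotic multiplicity} $\sigma_P(X/U,D)$ measures how much small ample perturbations of $D$ are forced to vanish along $P$. Nakayama \cite[III.\ \S4]{Nak04} used these numbers as the coefficients of the negative part $N_\sigma(X/U,D)$ of the relative Nakayama--Zariski decomposition. They are defined as increasing limits, so the decomposition exists only if the limits are finite. Nakayama asked whether this always holds, and proved it in the following cases.

\begin{thm}[{\cite[III.\ \S4]{Nak04}}]\label{thm: nakayama}
The number $\sigma_P(X/U,D)$ is finite if $D$ is numerically equivalent over $U$ to an effective $\Rr$-Cartier $\Rr$-divisor, or if the image of $P$ has codimension at most one in $\pi(X)$.
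\end{thm}

Some hypothesis is needed.

\begin{thm}[{\cite{Les16}}]\label{thm: lesieutre}
There exist a projective morphism $X\to U$, a pseudo-effective$/U$ divisor $D$, and a prime divisor $P$ over $X$ such that $\sigma_P(X/U,D)=+\infty$.
\end{thm}

For this reason, the relative decomposition has been used in the minimal model program for generalized pairs with $+\infty$ allowed as a coefficient \cite[Section 3]{LX22}.

Lesieutre's example is a family of elliptic curves degenerating to a reducible fiber, and his divisor has degree zero on the general fiber. It leaves open the two cases which arise most often in birational geometry: that of the adjoint divisor $K_X+B+\Mm_X$ of a generalized pair over $U$, and that of a smooth morphism. As far as we know, neither case has been decided. We decide both, and the answers are opposite.

\begin{thm}\label{thm: adjoint}
Let $(X,B,\Mm)/U$ be a generalized pair which is lc over the generic point of the image of $X$ in $U$. Assume that $K_X+B+\Mm_X$ is pseudo-effective$/U$. Then for every resolution $W\to X$ there is a real number $c$ such that
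$$\sigma_P(X/U,K_X+B+\Mm_X)\leq c\cdot a(P,W)$$
for all prime divisors $P$ over $X$, where $a(P,W)$ is the log discrepancy. In particular, the relative Nakayama--Zariski decomposition of $K_X+B+\Mm_X$ exists on $X$ and on every higher birational model of $X$.
\end{thm}

\begin{thm}\label{thm: smooth}
There exist a smooth projective morphism $X\to\Aa^2$ whose fibers are rational surfaces, and a Cartier divisor $D$ on $X$, such that
\begin{enumerate}
\item $D$ is nef on the fiber $X_u$ for every $u\neq0$, and
\item $\sigma_P(X/\Aa^2,D)=+\infty$ for every prime divisor $P$ over $X$ whose center is contained in $X_0$.
\end{enumerate}
\end{thm}

Let us compare Theorem \ref{thm: adjoint} with what the minimal model program gives. If an lc generalized pair has a minimal model over $U$, then its asymptotic multiplicities can be read off from that model, and they are finite. When $\Mm$ is NQC, that is, a non-negative combination of nef$/U$ Cartier $\mathbf b$-divisors, the existence of minimal models reduces to the case of smooth varieties \cite{TX24}. The recent preprints \cite{OAI26a,OAI26b} establish abundance for projective lc $\Qq$-pairs and the existence of minimal models for projective lc generalized $\Qq$-pairs. These results do not cover an arbitrary nef part. Nor does Theorem \ref{thm: nakayama}, since $K_X+B+\Mm_X$ need not be numerically effective: take an irrational nef class of square zero on an abelian surface. Our proof uses neither abundance nor the existence of minimal models beyond \cite{BCHM10}.

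Theorem \ref{thm: smooth} shows that infinite multiplicities do not require singular fibers, a singular base, or fibers with a non-trivial Picard variety. Its dimensions are the smallest possible. The base cannot be a curve by Theorem \ref{thm: nakayama}. The fibers cannot be curves, since a relatively pseudo-effective divisor on a smooth family of connected curves is relatively nef.

The same example shows that Theorem \ref{thm: adjoint} has no anticanonical analogue, and that its hypothesis on the generic fiber is sharp.

\begin{cor}\label{cor: sharp}
In each of the following cases, there exist a smooth projective morphism $Y\to\Aa^2$ whose fibers are rational threefolds, and a pseudo-effective$/\Aa^2$ $\Qq$-divisor $D_Y$ of the stated form, such that $\sigma_P(Y/\Aa^2,D_Y)=+\infty$ whenever the center of $P$ is contained in $Y_0$.
\begin{enumerate}
\item $D_Y=-K_Y$.
\item $D_Y=K_Y+B$, where $B\geq0$ has simple normal crossing support, one coefficient of $B$ equals $1+\eta$ for a prescribed rational number $\eta\in(0,1)$, and all other coefficients are less than $1$.
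\end{enumerate}
\end{cor}

We do not obtain a necessary and sufficient condition for finiteness which applies to all divisors.

\medskip

\noindent\textit{Idea of the proof}. Over a point, multiplicities are bounded by degrees. Over a base, only the degrees on curves in the fibers are controlled, and divisors in a fixed relative class can vanish to arbitrarily high order along a whole fiber. Theorem \ref{thm: adjoint} comes from three observations.
\begin{itemize}
\item If the multiplicity of an effective divisor in a bounded class is bounded at one point of a connected fiber, then it is bounded on all of that fiber.
\item After a birational base change $V\to U$, a given fiber can be cut out by boundary divisors with coefficient one. On a minimal model over $V$ of an ample perturbation, this fiber is a union of lc centers, and the negative part has multiplicity zero along the corresponding lc places.
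\item Such a minimal model becomes nef over $U$ after adding $2\dim X$ times an ample divisor from $V$. This correction does not depend on the perturbation.
\end{itemize}
Theorem \ref{thm: smooth} is built so that no such correction exists. We take a plane of extensions of two line bundles on a curve of genus two. Away from the origin, the associated ruled surfaces are nef degenerations of Mumford's example \cite[Chapter I, \S10]{Har70}. Finiteness at the origin would make a certain class on a projective threefold movable, and a negative intersection number rules this out. The rational surfaces are obtained as quotients by the hyperelliptic involution.

\medskip

\noindent\textit{Structure of the paper}. Section 2 collects definitions and the results that we quote. Section 3 compares multiplicities at different points of a fiber. Section 4 produces adjoint divisors which do not contain a given fiber. Section 5 treats the family of ruled surfaces. Theorems \ref{thm: adjoint} and \ref{thm: smooth} and Corollary \ref{cor: sharp} are proved in Section 6.

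\section{Preliminaries}

Our terminology for pairs is that of \cite{BCHM10}, except that $a(P,\cdot)$ always denotes a log discrepancy. A \emph{generalized pair} $(X,B,\Mm)/U$ \cite{BZ16} consists of a projective morphism $X\to U$ from a normal variety, an $\Rr$-divisor $B\geq0$, and a $\mathbf b$-divisor $\Mm$ which descends to a nef$/U$ $\Rr$-Cartier $\Rr$-divisor on some projective birational model of $X$, such that $K_X+B+\Mm_X$ is $\Rr$-Cartier. Resolutions are projective. For a vector bundle $\Ee$, we write $\Pp(\Ee)$ for the bundle of rank one quotients.

\subsection{Relative asymptotic multiplicities}

\begin{defn}\label{defn: sigma}
Let $X\to U$ be a projective morphism from a normal variety, $A$ an ample$/U$ divisor, $D$ a pseudo-effective$/U$ $\Rr$-Cartier $\Rr$-divisor, and $P$ a prime divisor over $X$. We put
$$\sigma_P(X/U,D):=\sup_{\epsilon>0}\ \inf\{\mult_PG\mid 0\leq G\equiv_UD+\epsilon A\}\in[0,+\infty],$$
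where $G$ runs over $\Rr$-Cartier $\Rr$-divisors and $\mult_PG$ is the coefficient of $P$ in the pullback of $G$. If $X$ is smooth and $Z\subsetneq X$ is a subvariety, we define $\sigma_Z(X/U,D)$ in the same way, using the multiplicity $\mult_ZG$ of $G$ at a general point of $Z$. This is the case where $P$ is obtained by blowing up $Z$.
\end{defn}

An ample$/U$ $\Rr$-divisor is $\Rr$-linearly equivalent over $U$ to an effective one whose support does not contain the center of $P$. Hence the infimum increases as $\epsilon$ decreases, and the supremum does not depend on $A$. For the same reason, the supremum does not change if $\equiv_U$ is replaced by $\sim_{\Rr,U}$. Thus Definition \ref{defn: sigma} agrees with the usual one. It is also unchanged if $U$ is replaced by the Stein factorization of $X\to U$.

\begin{lem}[{\cite[III.\ \S4]{Nak04}, \cite[Lemmas 3.2--3.5]{LX22}}]\label{lem: basic}
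In the setting of Definition \ref{defn: sigma}, the following hold.
\begin{enumerate}
\item If $E\geq0$ is $\Rr$-Cartier, then $\sigma_P(X/U,D+E)\leq\sigma_P(X/U,D)+\mult_PE$.
\item If $h\colon W\to X$ is a resolution and $E\geq0$ is $h$-exceptional, then
$$\sigma_P(W/U,h^*D+E)=\sigma_P(X/U,D)+\mult_PE.$$
\item Only finitely many prime divisors $P$ on $X$ satisfy $\sigma_P(X/U,D)>0$.
\item Assume that $X$ is smooth, $U$ is affine, $D$ and $A$ are Cartier, and $\sigma_P(X/U,D)<c$. Then for every rational $\epsilon>0$ there are an integer $m>0$ with $m\epsilon\in\mathbb Z$, and a non-zero section of $\Oo_X(m(D+\epsilon A))$ whose order along $P$ is at most $cm$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem: compare}
In the setting of Definition \ref{defn: sigma}, assume that $X$ is smooth.
\begin{enumerate}
\item Suppose that $0\leq G_i\equiv_UD+A_i$, that $A_i\to0$ in $N^1(X/U)_{\Rr}$, and that $\mult_PG_i\leq c$ for all $i$. Then $\sigma_P(X/U,D)\leq c$.
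\item If the center of $P$ is contained in a subvariety $Z\subsetneq X$, then $\sigma_P(X/U,D)\geq\sigma_Z(X/U,D)$.
\item If $x$ is a closed point of the center of $P$, then $\sigma_P(X/U,D)\leq a(P,X)\,\sigma_x(X/U,D)$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $\epsilon>0$ and $i\gg0$, the divisor $\epsilon A-A_i$ is ample$/U$. Adding to $G_i$ an effective representative of it which does not contain the center of $P$, we obtain (1).

For every $G\geq0$ we have $\mult_PG\geq\mult_ZG$, which gives (2).

If $\mult_xG\leq1$, then $(X,G)$ is lc near $x$ \cite[Proposition 9.5.13]{Laz04}. By rescaling, $\mult_PG\leq a(P,X)\mult_xG$ for every $G\geq0$, and (3) follows.
\end{proof}

\subsection{Results from the minimal model program}

\begin{thm}\label{thm: mmp}
Let $(Y,\Delta)$ be a $\Qq$-factorial klt pair of dimension $n$, and $Y\to V$ a projective morphism of normal varieties.
\begin{enumerate}
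\item \textup{(\cite[Theorem 1.2]{BCHM10})} If $\Delta$ is big$/V$ and $K_Y+\Delta$ is pseudo-effective$/V$, then $(Y,\Delta)$ has a log terminal model over $V$.
\item \textup{(\cite[Corollary 3.9.2]{BCHM10})} If $\Delta$ is big$/V$ and $K_Y+\Delta$ is nef$/V$, then $K_Y+\Delta$ is semi-ample$/V$.
\item \textup{(\cite{Kaw91}, \cite[Theorem 1.1]{Fuj11})} The cone $\overline{NE}(Y/V)$ is generated by its $(K_Y+\Delta)$-non-negative part and by classes of curves $R$ with $0<-(K_Y+\Delta)\cdot R\leq2n$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Amb03}, \cite[Theorem 9.1]{Fuj11}}]\label{thm: centers}
Any intersection of lc centers of an lc pair is a union of lc centers.
\end{thm}

\section{Multiplicities along a fiber}

In this section $X$ is a smooth variety, and $A$ is a very ample divisor such that $T_X\otimes\Oo_X(A)$ is globally generated. We prove an estimate of Izumi type (cf.\ \cite{BFJ14}) which is uniform over the base. The method is to differentiate sections along curves, in the spirit of \cite{EKL95}.

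\begin{lem}\label{lem: curve}
Let $R\subset X$ be a proper irreducible curve, $x,y\in R$ closed points, and $G\geq0$ an $\Rr$-divisor. Then
$$\mult_xG\leq G\cdot R+(1+A\cdot R)\mult_yG.$$
\end{lem}

\begin{proof}
Both sides are linear in $G$, so we may assume that $G$ is the zero divisor of a section $s$ of a line bundle $L$. Let $\mu$ be the multiplicity of $G$ at a general point of $R$. The multiplicity at every point of $R$ is at least $\mu$. In particular, $\mu\leq\mult_yG$.

Let $\nu\colon\tilde R\to X$ be the normalization of $R$. The $(\mu-1)$-jet of $s$ vanishes at every point of $R$. Hence the $\mu$-jet of $s$ pulls back to a non-zero section $t$ of $\nu^*(\Sym^\mu\Omega_X\otimes L)$. In local coordinates, the components of $t$ are constant multiples of the partial derivatives of order $\mu$ of an equation of $G$. Therefore $t$ vanishes to order at least $\mult_xG-\mu$ at any point of $\tilde R$ over $x$.

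By the choice of $A$, the bundle $\Sym^\mu\Omega_X$ is a subbundle of a direct sum of copies of $\Oo_X(\mu A)$. Some component of $t$ is thus a non-zero section of $\nu^*L(\mu A)$. Comparing its degree with its order of vanishing, we get
$$\mult_xG-\mu\leq G\cdot R+\mu A\cdot R.$$
The lemma follows from $\mu\leq\mult_yG$.
\end{proof}

\begin{prop}\label{prop: fiber}
Let $\pi\colon X\to U$ be a projective morphism with connected fibers. There is a positive integer $d$ with the following property. If $G\geq0$ is an $\Rr$-divisor, $b\geq0$ is a real number such that $bA-G$ is nef$/U$, and $x,y$ are closed points in the same fiber of $\pi$, then
$$\mult_xG+b\leq(1+d)^d(\mult_yG+b).$$
\end{prop}

\begin{proof}
Use $A$ to embed $X$ as a closed subvariety of $\Pp^N\times U$. The fibers of $\pi$ are cut out in $\Pp^N$ by equations of bounded degree. By B\'ezout's theorem \cite[Example 12.3.1]{Ful98}, there is an integer $d$ which bounds, for every fiber, the sum of the degrees of its irreducible components.

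Let $Z$ be such a component, of dimension $k\geq1$, and let $z,z'\in Z$ be distinct points. Let $\Lambda$ be a general linear subspace of codimension $k-1$ through $z$ and $z'$. Then $Z\cap\Lambda$ has dimension one, and it is connected by \cite[Theorem 3.3.3]{Laz04}. The sum of the degrees of its irreducible components is at most $\deg Z$.

We may assume that $x\neq y$. Since the fibers are connected, it follows that $x$ and $y$ lie on a connected curve of total degree at most $d$ inside their fiber. Hence there are points $y=x_0,x_1,\dots,x_r=x$ with $r\leq d$, such that $x_{i-1}$ and $x_i$ lie on an irreducible curve $R_i$ in the fiber with $A\cdot R_i\leq d$. As $G\cdot R_i\leq bd$, Lemma \ref{lem: curve} gives
$$\mult_{x_i}G+b\leq(1+d)(\mult_{x_{i-1}}G+b).$$
We conclude by induction on $i$.
\end{proof}

\section{Non-vanishing on a fiber}

The next proposition combines two familiar devices. One is to follow a fiber through a minimal model program by making it a union of lc centers (cf.\ \cite{HX13}). The other is to pass from nefness over $V$ to nefness over $U$ by the bound on lengths of extremal rays. What matters for us is that the coefficient $2n$ below does not depend on $N$.

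\begin{prop}\label{prop: nonvanishing}
Let $f\colon Y\to V$ and $V\to U$ be projective surjective morphisms, where $Y$ and $V$ are smooth, $U$ is normal, $\dim V\geq1$, and $n:=\dim Y$. Let $H$ be a very ample divisor on $V$. Let $(Y,\Gamma)$ be a log smooth lc pair, and $N$ an ample$/U$ $\Rr$-divisor on $Y$ such that $K_Y+\Gamma+N$ is pseudo-effective$/V$. Let $q\in V$ be a closed point. Assume that there are a subvariety $Q\subset V$ and prime divisors $T_1,\dots,T_l$ on $V$, with $l\geq0$, such that
\begin{enumerate}
\item either $Q=V$, or $Q$ is a prime divisor and $f^{-1}(Q)\subset\Supp\lfloor\Gamma\rfloor$,
\item $q$ is an isolated point of $Q\cap T_1\cap\dots\cap T_l$, and
\item $(Y,\Gamma+f^*T)$ is lc near $f^{-1}(q)$, where $T:=\sum T_i$.
\end{enumerate}
Then there is an $\Rr$-divisor
$$0\leq G\sim_{\Rr,U}K_Y+\Gamma+N+2nf^*H$$
whose support does not contain $f^{-1}(q)$.
\end{prop}

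\begin{proof}
\noindent\textbf{Step 1}. We construct a model on which the divisor is semi-ample over $U$.

Choose $0<\delta\ll1$ such that $N+\delta\Gamma$ is ample$/U$. Let $\Delta$ be the sum of $(1-\delta)\Gamma$ and a general effective $\Rr$-divisor with small coefficients which is $\Rr$-linearly equivalent over $U$ to $N+\delta\Gamma$. Then $(Y,\Delta)$ is klt, $\Delta\sim_{\Rr,U}\Gamma+N$, and $\Delta$ is big over $U$ and over $V$. By Theorem \ref{thm: mmp}(1), $(Y,\Delta)$ has a log terminal model $\phi\colon Y\dashrightarrow Y'$ over $V$. Let $f'\colon Y'\to V$ be the induced morphism and put $\Delta':=\phi_*\Delta$. On a common resolution $p\colon W\to Y$, $p'\colon W\to Y'$, we have
\begin{equation}\label{eq: E}
p^*(K_Y+\Delta)=p'^*(K_{Y'}+\Delta')+E,\qquad E\geq0.
\end{equation}

Put $L':=K_{Y'}+\Delta'+2nf'^*H$. We apply Theorem \ref{thm: mmp}(3) to $(Y',\Delta')$ over $U$. Since $f'^*H$ is nef$/U$, the divisor $L'$ is non-negative on the $(K_{Y'}+\Delta')$-non-negative part of $\overline{NE}(Y'/U)$. Let $R$ be a curve contracted to a point of $U$ with $0<-(K_{Y'}+\Delta')\cdot R\leq2n$. Since $K_{Y'}+\Delta'$ is nef$/V$, the curve $R$ is not contracted by $f'$. Thus $f'^*H\cdot R\geq1$ and $L'\cdot R\geq0$. Hence $L'$ is nef$/U$.

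For a general effective $H'\sim_{\Qq}2nH$ with small coefficients, $(Y',\Delta'+f'^*H')$ is klt and its boundary is big$/U$. By Theorem \ref{thm: mmp}(2), $L'$ is semi-ample$/U$.

\medskip

\noindent\textbf{Step 2}. We find a prime divisor $P$ over $Y$ whose image in $V$ is $q$ and such that $\mult_PE=0$.

By (3) and Bertini's theorem, there is $0\leq N_1\sim_{\Rr,U}N$ such that $(Y,\Psi)$ is lc near $f^{-1}(q)$, where $\Psi:=\Gamma+N_1+f^*T$. Put $\Psi':=\phi_*\Psi$. Since $\Psi-\Delta\sim_{\Rr,V}0$ and $\phi$ extracts no divisors, \eqref{eq: E} gives
\begin{equation}\label{eq: Psi}
p^*(K_Y+\Psi)=p'^*(K_{Y'}+\Psi')+E.
\end{equation}
For the rest of this step we shrink $V$ around $q$, so that $(Y,\Psi)$ is lc and $Q\cap T_1\cap\dots\cap T_l=\{q\}$. Then $(Y',\Psi')$ is lc by \eqref{eq: Psi}.

Every irreducible component of $f'^{-1}(T_i)$ is a prime divisor on $Y'$. It is the strict transform of a component of $f^*T_i$, so its coefficient in $\Psi'$ is one. By (1), the same holds for the components of $f'^{-1}(Q)$ when $Q\neq V$. Thus $f'^{-1}(q)$ is an intersection of unions of lc centers of $(Y',\Psi')$. It is non-empty, so by Theorem \ref{thm: centers} it contains an lc center. Let $P$ be an lc place of $(Y',\Psi')$ with this center. By \eqref{eq: Psi},
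$$0\leq a(P,Y,\Psi)=a(P,Y',\Psi')-\mult_PE=-\mult_PE.$$
Hence $\mult_PE=0$.

\medskip

\noindent\textbf{Step 3}. By Step 1 we may choose $0\leq G'\sim_{\Rr,U}L'$ whose support does not contain the center of $P$ on $Y'$. By \eqref{eq: E},
$$p'^*G'+E\sim_{\Rr,U}p^*(K_Y+\Gamma+N+2nf^*H).$$
Therefore $p'^*G'+E=p^*G$, where $G:=p_*(p'^*G'+E)$ is effective and lies in the required class. Since $\mult_PG=0$, the support of $G$ does not contain the center of $P$ on $Y$. This center lies in $f^{-1}(q)$.
\end{proof}

\section{A family of ruled surfaces}

\subsection{A numerical obstruction}

\begin{lem}\label{lem: obstruction}
Let $Y$ be a smooth projective threefold, and $Y\to\Lambda$ a smooth morphism with connected fibers onto a curve. Let $F$ be the class of a fiber. Let $\xi$ be a divisor on $Y$ such that
\begin{enumerate}
\item $\xi$ is nef$/\Lambda$, $\xi^2\cdot F=0$, and $\xi^3<0$, and
\item there is a fiber $S$ such that $\xi\cdot R>0$ for every curve $R\subset S$.
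\end{enumerate}
Then $\xi+cF$ is not pseudo-effective for any real number $c$.
\end{lem}

\begin{proof}
Suppose that $\xi+cF$ is pseudo-effective. Its Nakayama--Zariski decomposition over a point has the form $\xi+cF\equiv M+N$, where $N\geq0$ and the class of $M$ lies in the closed cone generated by effective divisors whose linear systems have no fixed components \cite[III.\ \S1]{Nak04}. In particular, $M|_S$ is pseudo-effective, and $M^2\cdot\Theta\geq0$ for every ample $\Rr$-divisor $\Theta$.

The vertical part of $N$ is a combination of fibers. Let $N^h$ be the horizontal part. Then
$$0=(\xi|_S)^2=\xi|_S\cdot M|_S+\xi|_S\cdot N^h|_S,$$
and both terms on the right are non-negative. Every horizontal prime divisor meets $S$ in a curve, so $N^h=0$ by (2). Thus $M\equiv\xi+c'F$ for some $c'$.

Fix an ample divisor $A$ on $Y$. For every $\delta>0$ there is $t>0$ such that $\xi+\delta A+tF$ is ample. Since $M^2\cdot F=0$, we get $M^2\cdot(\xi+\delta A)\geq0$. Letting $\delta\to0$, we obtain
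$$0\leq M^2\cdot\xi=\xi^3+2c'\,\xi^2\cdot F=\xi^3,$$
which contradicts (1).
\end{proof}

\subsection{Extensions on a curve of genus two}

Let $C$ be a smooth projective curve of genus two, $w\in C$ a Weierstrass point, and $L:=\Oo_C(w)$. Then $L^{2}\cong\omega_C$, and $\Ext^1(L,L^{-1})=H^1(C,T_C)$ has dimension three. An element $e$ of this space defines an extension
$$0\to L^{-1}\to E_e\to L\to0.$$
Let $\xi_e$ be the tautological class on $\Pp(E_e)$. It satisfies $\xi_e^2=\deg E_e=0$. The next lemma shows that a very general $\Pp(E_e)$ is a surface of the kind discovered by Mumford \cite[Chapter I, \S10]{Har70}.

\begin{lem}\label{lem: mumford}
The class $\xi_e$ is nef for every $e\neq0$. For very general $e$, it has positive degree on every curve in $\Pp(E_e)$.
\end{lem}

\begin{proof}
A line subbundle of $E_e$ of positive degree would map isomorphically onto $L$ and split the extension. So for $e\neq0$ the bundle $E_e$ is semistable of degree zero, and $\xi_e$ is nef \cite[Theorem 6.4.15]{Laz04}.

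Let $\Pi\cong\Pp^2$ be the space of lines in $\Ext^1(L,L^{-1})$. If $e\neq0$ and $E_e$ is not stable, then $L(-x)\subset L$ lifts to $E_e$ for some $x\in C$. This means that $e$ lies in the one-dimensional kernel of $H^1(L^{-2})\to H^1(L^{-2}(x))$. Hence $E_e$ is stable for $[e]$ in a dense open subset $\Pi^s\subset\Pi$.

For $[e]\in\Pi^s$ we have $h^0(E_e\otimes L)=1$. Indeed, the wedge product of two linearly independent sections is a section of $L^2$, so it has a zero. A non-trivial linear combination of the two sections then vanishes at that point. It yields a line subbundle of $E_e$ of non-negative degree, contradicting stability. It follows that $E_e$ determines $[e]$. Thus the morphism from $\Pi^s$ to the moduli space of stable rank two bundles with trivial determinant is injective.

Now let $[e]\in\Pi^s$, and let $R\subset\Pp(E_e)$ be an irreducible curve with $\xi_e\cdot R=0$. Then $R\equiv m\xi_e$, where $m\geq1$ is the degree of $\rho\colon R\to C$. Hence $R^2=0$ and $K_{\Pp(E_e)}\cdot R=2m$, so $2p_a(R)-2=2m$. By the Hurwitz formula for the normalization of $R$, the curve $R$ is smooth and $\rho$ is \'etale. Stability excludes $m=1$.

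Suppose that $m=2$. Then $R$ consists of two distinct points in each fiber, so $E_e\cong\rho_*N$, where $N$ is the restriction of the tautological bundle to $R$. Since $\det E_e$ is trivial, $N$ lies in a fixed fiber of the norm map $\Pic^0(R)\to\Pic^0(C)$. This fiber has dimension $3-2=1$, and $C$ has only finitely many \'etale double covers.

Suppose that $m\geq3$, and let $C'\to C$ be the Galois closure of $\rho$. The pullback of $\Pp(E_e)$ to $C'$ has three disjoint sections, so it is a trivial $\Pp^1$-bundle. Every morphism from $C'$ to $\operatorname{PGL}_2$ is constant. Hence $\Pp(E_e)$ is the bundle associated with a homomorphism $\operatorname{Gal}(C'/C)\to\operatorname{PGL}_2(\Cc)$. There are only countably many such $\Pp^1$-bundles on $C$, and each comes from finitely many vector bundles with trivial determinant.

So the stable bundles for which $R$ exists lie in a countable union of points and curves in the moduli space. By injectivity, a very general point of the surface $\Pi^s$ avoids them.
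\end{proof}

\subsection{The family}

Fix a two-dimensional subspace $U\subset\Ext^1(L,L^{-1})$ containing an element $e\neq0$ for which $\xi_e$ has positive degree on every curve. We regard $U$ as an affine plane. Let
$$0\to L^{-1}\boxtimes\Oo_U\to\Ee\to L\boxtimes\Oo_U\to0$$
be the universal extension on $C\times U$. Put $\mathcal X:=\Pp(\Ee)$, and let $\xi$ be the tautological divisor. The morphism $\mathcal X\to U$ is smooth and projective. By Lemma \ref{lem: mumford}, $\xi$ is nef over $U\setminus\{0\}$, so it is pseudo-effective$/U$.

\begin{prop}\label{prop: ruled}
We have $\sigma_{\mathcal X_0}(\mathcal X/U,\xi)=+\infty$, where $\mathcal X_0$ is the fiber over the origin.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We introduce a projective threefold to which Lemma \ref{lem: obstruction} applies.

Choose a finite affine open cover $\{C_i\}$ of $C$, and \v Cech cocycles $e_{ij}(u)\in\Gamma(C_i\cap C_j,L^{-2})$ which represent $u\in U$ and depend linearly on $u$. The bundle $\Ee$ is glued from the bundles $L^{-1}\oplus L$ on $C_i\times U$ by the maps
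$$(\alpha,\beta)\mapsto(\alpha+e_{ij}\beta,\beta).$$
Let $\Lambda\cong\Pp^1$ be the space of lines in $U$. We may view $e_{ij}$ as a section of $L^{-2}\boxtimes\Oo_\Lambda(1)$. The same formula then defines an extension
$$0\to L^{-1}\boxtimes\Oo_\Lambda(1)\to\Ee'\to L\boxtimes\Oo_\Lambda\to0$$
on $C\times\Lambda$, whose restriction to $C\times\{[e]\}$ is $E_e$.

Let $\xi'$ be the tautological class on $Y:=\Pp(\Ee')$. On any variety over $C$ or over $\Lambda$, write $\ell$ and $F$ for the pullbacks of $w\in C$ and of a point of $\Lambda$, respectively. On $C\times\Lambda$ we have $c(\Ee')=(1+F-\ell)(1+\ell)$, so $c_1(\Ee')=F$ and $\deg c_2(\Ee')=1$. Hence
$$\xi'^2\cdot F=0,\qquad \xi'^3=c_1(\Ee')^2-c_2(\Ee')=-1.$$
By Lemmas \ref{lem: obstruction} and \ref{lem: mumford} and the choice of $U$, the class $\xi'+cF$ is not pseudo-effective for any $c$.

\medskip

\noindent\textbf{Step 2}. Let $m\geq0$ and $r$ be integers, and let $s$ be a non-zero section of $\Oo_{\mathcal X}(m\xi+r\ell)$ with order $\mu$ along $\mathcal X_0$. We show that $m\xi'+r\ell+\mu F$ is linearly equivalent to an effective divisor on $Y$.

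We regard $s$ as a section of $\Sym^m\Ee\otimes L^r$. It is given by elements
$$s_{i,k}\in\Gamma(C_i,L^{m-2k+r})\otimes\Cc[U],\qquad0\leq k\leq m,$$
subject to the gluing conditions
\begin{equation}\label{eq: glue}
s_{j,k}=\sum_{h=0}^k\binom{m-h}{k-h}e_{ij}^{\,k-h}s_{i,h}.
\end{equation}
For an integer $d$, let $s_{i,k}^{(d)}$ be the homogeneous part of $s_{i,k}$ of degree $d+k$ in $u$. As $e_{ij}$ is linear in $u$, the elements $s^{(d)}_{i,k}$ again satisfy \eqref{eq: glue}. They therefore define a section $s^{(d)}$ of
$$\Sym^m\Ee'\otimes(L^r\boxtimes\Oo_\Lambda(d)).$$
The number $\mu$ is the smallest degree of a non-zero homogeneous part of any $s_{i,k}$. So $s^{(d)}\neq0$ for some $d=\mu-k\leq\mu$. This section gives an effective divisor linearly equivalent to $m\xi'+r\ell+dF$, to which we add $(\mu-d)F$.

\medskip

\noindent\textbf{Step 3}. Suppose that $\sigma_{\mathcal X_0}(\mathcal X/U,\xi)<c$ for some real number $c$. The divisor $A:=\xi+2\ell$ is ample on every fiber of $\mathcal X\to U$, including $\mathcal X_0=\Pp(L^{-1}\oplus L)$, so it is ample$/U$. By Lemma \ref{lem: basic}(4) and Step 2, the class
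$$(1+\epsilon)\xi'+2\epsilon\ell+cF$$
is pseudo-effective for every rational $\epsilon>0$. Letting $\epsilon\to0$ contradicts Step 1.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: adjoint}]
The last assertion follows from the inequality and Lemma \ref{lem: basic}(2)(3). We prove the inequality in three steps.

\medskip

\noindent\textbf{Step 1}. We reduce to bounding the multiplicities at closed points for a log smooth lc pair.

After taking the Stein factorization, we may assume that $U$ is normal and that $\pi\colon X\to U$ is surjective with connected fibers. Let $h\colon X_1\to X$ be a log resolution of $(X,\Supp B)$ which factors through $W$ and to which $\Mm$ descends. Write
$$K_{X_1}+B^h+B^v+\Mm_{X_1}=h^*(K_X+B+\Mm_X)+E,$$
where $B^h$, $B^v$ and $E$ are effective without common components, $B^h$ is horizontal over $U$, and $B^v$ is vertical over $U$. Then $E$ is $h$-exceptional, and the coefficients of $B^h$ are at most one by hypothesis. The divisor $D:=K_{X_1}+B^h+\Mm_{X_1}$ is pseudo-effective$/U$, as this can be checked on the generic fiber. By Lemma \ref{lem: basic}(1)(2),
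\begin{equation}\label{eq: reduce}
\sigma_P(X/U,K_X+B+\Mm_X)\leq\sigma_P(X_1/U,D)+\mult_PB^v
\end{equation}
for every prime divisor $P$ over $X$.

Suppose that $\sigma_x(X_1/U,D)$ is bounded as $x$ runs over the closed points of $X_1$. Let $D_W$ be the pullback of $K_X+B+\Mm_X$ to $W$. If $x$ lies over $w\in W$, then the multiplicity at $w$ of an effective divisor on $W$ is at most the multiplicity at $x$ of its pullback. So \eqref{eq: reduce}, applied to the blow-ups of closed points of $X_1$, and Lemma \ref{lem: basic}(2) show that $\sigma_w(W/U,D_W)$ is bounded on the closed points of $W$. The theorem then follows from Lemma \ref{lem: compare}(3).

We may therefore assume that $(X,B)$ is log smooth and lc, and that $M:=\Mm_X$ is nef$/U$. We put $D:=K_X+B+M$ and $n:=\dim X$. We must bound $\sigma_x(X/U,D)$ on the closed points of $X$. Fix a very ample divisor $A$ such that $T_X\otimes\Oo_X(A)$ is globally generated.

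\medskip

\noindent\textbf{Step 2}. We bound the multiplicity at one point of each fiber.

\begin{claim}\label{claim: one point}
Let $Z\subset U$ be an irreducible closed subset. There are a dense open subset $Z^\circ\subset Z$ and a real number $c_Z$ with the following property. For every closed point $z\in Z^\circ$ and every $\epsilon\in(0,1]$, there are an $\Rr$-divisor $0\leq G\equiv_UD+\epsilon A$ and a closed point $x'\in\pi^{-1}(z)$ such that $\mult_{x'}G\leq c_Z$.
\end{claim}

\begin{proof}
If $U$ is a point, take any such $G$ and a point outside its support. Assume that $\dim U\geq1$.

We first choose data which do not depend on $z$ or $\epsilon$. If $Z=U$, let $V\to U$ be a resolution, and put $Q:=V$ and $Q_0:=0$. If $Z\neq U$, let $V\to U$ be a resolution which factors through the blow-up of $Z$. In this case, let $Q$ be a prime divisor on $V$ with image $Z$, and put $Q_0:=Q$. Let $H$ be a very ample divisor on $V$. Since $V\to U$ is birational, every divisor on $V$ is linearly equivalent over $U$ to an effective divisor. So there is a divisor $R\geq0$ on $V$ with
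\begin{equation}\label{eq: R}
2nH+Q_0+R\equiv_U0.
\end{equation}

Choose a resolution $g\colon Y\to X$ such that the induced map $f\colon Y\to V$ is a morphism, and such that $\Exc(g)\cup\Supp g^*B\cup\Supp f^*Q_0$ is a simple normal crossing divisor. Write $K_Y+B_Y=g^*(K_X+B)$. The coefficients of $B_Y$ are at most one. Let $\Gamma$ be the coefficientwise maximum of $B_Y$ and $(f^*Q_0)_{\mathrm{red}}$. Then $\Gamma\geq0$, the pair $(Y,\Gamma)$ is log smooth and lc, and
$$K_Y+\Gamma=g^*(K_X+B)+F_1+F_2,$$
where $F_1\geq0$ is $g$-exceptional and $0\leq F_2\leq f^*Q_0$. Since $X$ is smooth, there is a $g$-exceptional $\Qq$-divisor $F_0\geq0$ such that $g^*A-F_0$ is ample$/U$. Put
$$\Theta:=f^*R+f^*Q_0-F_2\geq0,$$
and let $c_Z$ be the largest multiplicity of $F_0+\Theta$ at a closed point of $Y$.

Consider the strata of $(Y,\Supp\Gamma)$ which are contained in $f^{-1}(Q)$. If $Q=V$, we include $Y$ itself among them. By generic smoothness, there is a smooth dense open subset $Q^\circ\subset Q$ over which each of these strata is either empty or smooth. Let $Z^\circ$ be a dense open subset of $Z$ contained in the image of $Q^\circ$.

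Now fix $z\in Z^\circ$ and $\epsilon\in(0,1]$. Choose a closed point $q\in Q^\circ$ over $z$, and put $l:=\dim Q$. Choose prime divisors $T_1,\dots,T_l$ on $V$ whose local equations restrict to a regular system of parameters of $Q$ at $q$. For every point of $f^{-1}(q)$, the smallest stratum of $(Y,\Supp\Gamma)$ through that point lies in $f^{-1}(Q)$, and so it is smooth over $Q$ there. Hence $(Y,\Gamma+\sum f^*T_i)$ is log smooth and lc near $f^{-1}(q)$.

The divisor $N:=g^*M+\epsilon(g^*A-F_0)$ is ample$/U$, because $M$ is nef$/U$. Moreover,
$$K_Y+\Gamma+N=g^*D+\epsilon(g^*A-F_0)+F_1+F_2$$
is big on the generic fiber of $f$. By Proposition \ref{prop: nonvanishing}, there are an $\Rr$-divisor
$$0\leq G_Y\sim_{\Rr,U}K_Y+\Gamma+N+2nf^*H$$
and a closed point $y\in f^{-1}(q)$ outside $\Supp G_Y$. By \eqref{eq: R},
$$\tilde G:=G_Y+\epsilon F_0+\Theta\equiv_Ug^*(D+\epsilon A)+F_1.$$
Put $G:=g_*\tilde G\geq0$. Since $\tilde G-F_1$ is numerically trivial over $X$, the negativity lemma gives $\tilde G-F_1=g^*G$. Hence $G\equiv_UD+\epsilon A$ and $g^*G\leq\tilde G$. The point $x':=g(y)$ lies in $\pi^{-1}(z)$, and
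\[\mult_{x'}G\leq\mult_yg^*G\leq\mult_y\tilde G\leq c_Z.\qedhere\]
\end{proof}

\noindent\textbf{Step 3}. We spread the bound over the fibers.

By Noetherian induction, finitely many of the sets $Z^\circ$ in Claim \ref{claim: one point} cover $U$. Let $c_0$ be the maximum of the corresponding numbers $c_Z$. Choose $b\geq1$ such that $(b-1)A-D$ is nef$/U$, and let $d$ be as in Proposition \ref{prop: fiber}.

Let $x\in X$ be a closed point and $\epsilon\in(0,1]$. There are $0\leq G\equiv_UD+\epsilon A$ and a closed point $x'$ in the fiber through $x$ with $\mult_{x'}G\leq c_0$. As $bA-G$ is nef$/U$, Proposition \ref{prop: fiber} gives $\mult_xG\leq(1+d)^d(c_0+b)$. This bound depends on neither $\epsilon$ nor $x$. Therefore
$$\sigma_x(X/U,D)\leq(1+d)^d(c_0+b)$$
for all closed points $x\in X$, as required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: smooth}]
We keep the notation of Section 5, so that $U\cong\Aa^2$. Let $\iota$ be the hyperelliptic involution of $C$. It acts by $-1$ on $H^0(\omega_C)$, hence trivially on $H^0(\omega_C^2)=\Sym^2H^0(\omega_C)$. By Serre duality it acts trivially on $H^1(T_C)$. Let $\iota$ act trivially on $U$. The class of the extension
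$$0\to T_C\boxtimes\Oo_U\to\Ee\otimes L^{-1}\to\Oo_{C\times U}\to0$$
is $\iota$-invariant, so the extension can be made $\iota$-equivariant, with the natural actions on the outer terms. Thus $\iota$ lifts to an involution of $\mathcal X$ over $U$ which preserves the numerical class of $\xi$.

Over each of the six Weierstrass points, $\iota$ acts on $\Ee\otimes L^{-1}$ with eigenvalues $-1$ and $1$. Hence the fixed locus of $\iota$ on $\mathcal X$ consists of twelve disjoint sections of $\mathcal X\to U$, and $\iota$ acts by $-1$ on their normal bundles. Let $\beta\colon\hat{\mathcal X}\to\mathcal X$ be the blow-up of these sections, with exceptional divisor $E$. The involution lifts to $\hat{\mathcal X}$, and its fixed locus there is $E$, which is smooth over $U$. Let
$$\rho\colon\hat{\mathcal X}\to X:=\hat{\mathcal X}/\iota$$
be the quotient. Then $X\to U$ is smooth and projective. Each fiber maps to $C/\iota\cong\Pp^1$ with general fiber $\Pp^1$, so it is a rational surface.

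Put $D:=\rho_*\beta^*\xi$. Then $\rho^*D\equiv_U2\beta^*\xi$, and (1) follows from Lemma \ref{lem: mumford}. In particular, $D$ is pseudo-effective$/U$.

To prove (2), by Lemma \ref{lem: compare}(2) it suffices to show that $\sigma_{X_0}(X/U,D)=+\infty$. Suppose that $\sigma_{X_0}(X/U,D)<c$, and let $A$ be an ample divisor on $X$. For every $\epsilon>0$ there is $0\leq G_\epsilon\equiv_UD+\epsilon A$ with $\mult_{X_0}G_\epsilon\leq c$. Both $\rho$ and $\beta$ are \'etale at the generic point of the central fiber of $\hat{\mathcal X}$. Hence
$$0\leq\beta_*\rho^*G_\epsilon\equiv_U2\xi+\epsilon\beta_*\rho^*A$$
has multiplicity at most $c$ along $\mathcal X_0$. By Lemma \ref{lem: compare}(1), this contradicts Proposition \ref{prop: ruled}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: sharp}]
Let $X\to U$ and $D$ be as in the proof of Theorem \ref{thm: smooth}. We have $\rho^*K_X+E=K_{\hat{\mathcal X}}=\beta^*K_{\mathcal X}+E$. On the ruled surfaces, $\xi_u^2=0$ and $K_{\mathcal X_u}\cdot\xi_u=2$. So the restriction $D_u$ of $D$ to a fiber satisfies
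\begin{equation}\label{eq: numbers}
D_u^2=0,\qquad K_{X_u}\cdot D_u=2.
\end{equation}

For a Cartier divisor $N$ on $X$, let $g\colon Y:=\Pp(\Oo_X\oplus\Oo_X(-N))\to X$. Then $Y\to U$ is a smooth family of rational threefolds. There are disjoint sections $S$ and $S'\sim S+g^*N$ of $g$ such that
$$K_Y+S+S'\sim g^*K_X,\qquad g_*\Oo_Y(kS)=\bigoplus_{j=0}^k\Oo_X(-jN)\quad(k\geq0).$$

In case (1), take $N:=K_X+D$. Then $-K_Y\sim2S+g^*D$.

In case (2), take $N$ such that $\eta N+D-K_X$ is ample. Choose $0\leq B_0\sim_{\Qq}\eta N+D-K_X$ with smooth support and coefficients less than one, and put
$$B:=(1+\eta)S+(1-\eta)S'+g^*B_0.$$
Then $B$ has the required form and $K_Y+B\sim_{\Qq}g^*D$.

In both cases $D_Y\sim_{\Qq}aS+g^*D$, where $a=2$ or $a=0$ respectively. In particular, $D_Y$ is pseudo-effective$/U$. By Lemma \ref{lem: compare}(2), it suffices to show that $\sigma_{Y_0}(Y/U,aS+g^*D)=+\infty$. Suppose that this number is less than $c$.

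Choose an ample divisor $A$ on $X$ such that $A-N$ is ample. Then $S+g^*A$ is ample$/U$. By Lemma \ref{lem: basic}(4), for every rational $\epsilon>0$ there are $m>0$ and a non-zero element of
$$H^0\bigl(Y,m(a+\epsilon)S+mg^*(D+\epsilon A)\bigr)=\bigoplus_{j=0}^{m(a+\epsilon)}H^0\bigl(X,m(D+\epsilon A)-jN\bigr)$$
whose order along $Y_0$ is at most $cm$. This order is the minimum of the orders of its components along $X_0$. So for some $j$ there is an $\Rr$-divisor
$$0\leq G_\epsilon\equiv_UD+\epsilon A-\tfrac jmN\qquad\text{with}\qquad\mult_{X_0}G_\epsilon\leq c.$$

In case (2) we have $0\leq j/m\leq\epsilon$. In case (1), we restrict $G_\epsilon$ to a general fiber and intersect with the nef divisor $D_u$. By \eqref{eq: numbers}, this gives $0\leq2j/m\leq\epsilon\,A|_{X_u}\cdot D_u$. In both cases $j/m\to0$ as $\epsilon\to0$. Lemma \ref{lem: compare}(1) now yields $\sigma_{X_0}(X/U,D)\leq c$, contradicting Theorem \ref{thm: smooth}.
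\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb03]{Amb03} F. Ambro, \textit{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C.irkar and D.-Q. Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[BFJ14]{BFJ14} S. Boucksom, C. Favre, and M. Jonsson, \textit{A refinement of Izumi's theorem}, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81.

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle, and R. Lazarsfeld, \textit{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

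\bibitem[Fuj11]{Fuj11} O. Fujino, \textit{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Ful98]{Ful98} W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \textit{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Har70]{Har70} R. Hartshorne, \textit{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem[Kaw91]{Kaw91} Y. Kawamata, \textit{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \textit{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Les16]{Les16} J. Lesieutre, \textit{A pathology of asymptotic multiplicity in the relative setting}, Math. Res. Lett. \textbf{23} (2016), 1433--1451.

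\bibitem[LX22]{LX22} J. Liu and L. Xie, \textit{Relative Nakayama--Zariski decomposition and minimal models of generalized pairs}, arXiv preprint, 2022.

\bibitem[Nak04]{Nak04} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[OAI26a]{OAI26a} OpenAI, \textit{Log abundance in characteristic zero}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \textit{Minimal models and Mori fibre spaces for generalized log canonical $\Qq$-pairs}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[TX24]{TX24} N. Tsakanikas and L. Xie, \textit{Remarks on the existence of minimal models of log canonical generalized pairs}, Math. Z. \textbf{307} (2024).

\end{thebibliography}

\end{document}
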